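\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mU}{{\mathcal U}}
\newcommand{\inv}[1]{\widehat{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Coercivity of the spin integral equation]{Coercivity of the spin integral equation for electromagnetic and acoustic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

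\begin{abstract}
Ros\'en's spin integral equation for Maxwell and Helmholtz scattering is known to be invertible in $L_2$ on Lipschitz surfaces. We prove that it becomes coercive when multiplied pointwise by an explicit matrix with a large coupling parameter. This holds for every Lipschitz obstacle and every wave number $k\ne0$ with $\im k\ge0$. On $C^{1,1}$ surfaces a parameter $e^{C|k|}$ suffices, and this is optimal. On Lipschitz surfaces the parameter needed can grow arbitrarily fast with $k$. After adding a smoothing operator we obtain an equation which is coercive for all $\im k\ge 0$, uniformly down to $k=0$ for obstacles of any topology, with a parameter $\exp(C(1+|k|)^q)$ on any Lipschitz surface.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the singular integral equation
\begin{equation}\label{eq:intro}
 f-AC_kf=2(1+n)g
\end{equation}
on the boundary $\Gamma$ of a Lipschitz obstacle in $\R^3$. Here $f$ takes values in the complex Clifford algebra, $C_k$ is a Cauchy singular integral, and $A$ is a pointwise multiplier built from the unit normal $n$. Ros\'en \cite{R1} introduced \eqref{eq:intro} to solve the perfect conductor, sound-soft and sound-hard scattering problems, and proved that it is invertible on $L_2(\Gamma)$ when $\im k\ge0$ and $k\neq0$. A variant with four unknowns instead of eight is found in \cite{R2}. We show that there is an explicit invertible matrix function $P_\lambda(x)$ such that
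\begin{equation}\label{eq:introcoer}
 \re\big(P_\lambda A(I-AC_k)f,f\big)\ge\tfrac12\|f\|^2,\qquad f\in L_2(\Gamma),
\end{equation}
for all large $\lambda$. The hypotheses on $\Gamma$ and $k$ are those of \cite{R1}. In particular the obstacle may be trapping.

Invertibility alone does not make a discretization stable. Chandler-Wilde and Spence \cite{CS1} found polyhedra on which Galerkin methods for the double layer equation need not converge, and Proposition~\ref{prop:fail} shows that \eqref{eq:intro} inherits this defect. Under \eqref{eq:introcoer}, the Galerkin equations on every subspace are uniquely solvable and quasi-optimal. Only the test functions have changed. No integral operators are composed, as they would be in a least squares method.

The coercive second kind equations in $L_2$ known to us concern scalar Dirichlet problems. For the Helmholtz equation there is the star-combined operator of Spence, Chandler-Wilde, Graham and Smyshlyaev \cite{SCGS} for star-shaped obstacles, and the classical combined field operator for strictly convex obstacles at high frequency \cite{SKS}. For general Lipschitz domains, Chandler-Wilde and Spence \cite{CS2}, building on Calder\'on \cite{Cal}, obtain coercivity for the Laplace equation and treat the Helmholtz equation as a compact perturbation. From these works we take the idea of turning a Rellich identity into a multiplier. The identity that we use is the one for Dirac operators in \cite{McMi,Ax,R2}. The new point is that the multiplier can be chosen so that the large parameter weighs the radiated energy, while the Rellich term has a favourable sign on the normal densities that do not radiate.

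We then determine how large $\lambda$ must be. For $C^{1,1}$ surfaces the worst case is exactly exponential in $k$, as in Burq's resolvent estimate \cite{Bu} for smooth obstacles. This bound does not extend to Lipschitz surfaces, where we show that no rate at all is valid. A rate is restored by adding a multiple of the null field equations in a small ball inside each component of the obstacle, a device in the spirit of Schenck \cite{Sch}. With finitely many further constraints this also removes the failure of \eqref{eq:intro} at $k=0$. For Maxwell's equations these are conservation of charge, compare \cite{PT}, and the consistency condition of Epstein, Gimbutas, Greengard, Kl\"ockner and O'Neil \cite{EGGKO}. Other equations without low frequency breakdown, for smooth surfaces, are found in \cite{EG,VGFG}.

Our bounds on $\lambda$ are for the worst case, and we do not claim that they are attained by non-trapping obstacles. We also do not know whether the exponent $q$ in Theorem~\ref{thm:stab} can be taken to be $1$ for all Lipschitz surfaces.

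Section~\ref{sec:alg} states the equations and the results. Section~\ref{sec:cauchy} derives the identity on which all proofs rest. Section~\ref{sec:coer} proves coercivity and the upper and lower bounds on $\lambda$, except for small $k$, which is treated in Section~\ref{sec:low}. Section~\ref{sec:class} draws conclusions for classical integral equations.

\section{The coercive spin integral equation}\label{sec:alg}

Throughout, $\Omega^+\subset\R^3$ is a bounded open set whose boundary $\Gamma$ is locally a Lipschitz graph, the exterior $\Omega=\R^3\setminus\overline{\Omega^+}$ is connected, $n$ points into $\Omega$, and $\im k\ge0$. The components of $\Omega^+$ are $\Omega^+_i$, with boundaries $\Gamma_i$.

\subsection{The scattering problems}
We write multivectors as $w=\alpha+a+{*b}+{*\beta}\in\wedge\C^3$, with scalars $\alpha,\beta$ and vectors $a,b$. The Clifford product by a vector $x$ is
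\[
 xw=x\cdot a+(x\alpha-x\times b)+{*(x\times a+x\beta)}+{*(x\cdot b)},
\]
and the involution $\inv w=\alpha-a+{*b}-{*\beta}$ is an automorphism. The involution, and left and right multiplication by real vectors, are self-adjoint for the Hermitian product $\langle\cdot,\cdot\rangle$. Let $\mH=L_2(\Gamma;\wedge\C^3)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The $L_2$ norm on a set $X$ is $\|\cdot\|_X$. As in \cite{R1}, put
\[
 Nf=n\inv fn,\qquad Sf=nf,\qquad A=N+S+SN.
\]
These operators have square $I$, and $NS=-SN$. Their spectral projections are $N^\pm=\frac12(I\pm N)$, and likewise $S^\pm$ and $A^\pm$. Functions in $N^+\mH$ are called tangential, and those in $N^-\mH$ normal. One checks that $A^+\mH=S^+\mH$ and $A^-\mH=N^-\mH$.

Let $\D=\sum e_j\partial_j$. For $k\ne0$ and an incident field $F^0$, regular near $\overline{\Omega^+}$, the scattered field is the outgoing solution of $\D F=ikF$ in $\Omega$ whose trace has tangential part $g=-N^+(F^0|_\Gamma)$.

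(M) For a perfect conductor, $F^0=E^0+{*H^0}$ and $F=E+{*H}$.

(H) For a sound-soft obstacle, $F^0=iku^0+\nabla u^0$ and $F=iku+\nabla u$. For a sound-hard obstacle, $F^0={*(\nabla u^0+iku^0)}$ and $F={*(\nabla u+iku)}$.

With $\Phi_k(x)=-e^{ik|x|}/(4\pi|x|)$ and $\Psi_k=(\D-ik)\Phi_k$, define
\[
 \mC_kf(z)=\int_\Gamma\Psi_k(y-z)n(y)f(y)\,dy,\qquad z\notin\Gamma,
\]
and let $C_kf(x)$ be twice the principal value of this integral at $x\in\Gamma$. By \cite[Thm.~4.3, Sec.~5]{R1}, $f$ is the trace of the scattered field if and only if it solves \eqref{eq:intro}, or equivalently $(A-C_k)f=2(I+S)g$. The scattered field is then $-\mC_kf$ in $\Omega$, and $\mC_kf=0$ in $\Omega^+$.

\subsection{The algorithm}
Fix a \emph{transversal field}, that is, a compactly supported real Lipschitz vector field $\theta$ with $\theta\cdot n\ge1$ almost everywhere on $\Gamma$. Every Lipschitz surface has one. For $\lambda>0$ put
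\[
 Qf=n\inv f\theta,\qquad P_\lambda=Q+\lambda S,\qquad T_{k,\lambda}=P_\lambda(A-C_k).
\]
The multiplier $Q$ is self-adjoint, $Q^2=|\theta|^2$ and $QS=-SQ$. Hence $P_\lambda^2=|\theta|^2+\lambda^2$, and \eqref{eq:intro} is equivalent to
\begin{equation}\label{eq:main}
 T_{k,\lambda}f=2P_\lambda(I+S)g.
\end{equation}
Let $\lambda_0(k)$ be the infimum of all $\lambda>0$ such that
\begin{equation}\label{eq:coer}
 \re(T_{k,\lambda}f,f)\ge\tfrac12\|f\|^2,\qquad f\in\mH.
\end{equation}
The left side turns out to be non-decreasing in $\lambda$, so \eqref{eq:coer} holds for all $\lambda>\lambda_0(k)$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be Lipschitz and let $\theta$ be any transversal field.
\begin{itemize}
\item[(i)] For all $\lambda>0$ and $\im k\ge0$, $T_{k,\lambda}$ is the sum of a coercive and a compact operator.
\item[(ii)] The function $\lambda_0$ is finite and locally bounded on $\{\im k\ge0,\ k\ne0\}$.
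\item[(iii)] If $\Gamma$ is $C^{1,1}$, then $\lambda_0(k)\le e^{C|k|}$ for $|k|\ge1$, where $C$ is independent of $k$.
\end{itemize}
\end{thm}

For the stabilized equation, choose in each $\Omega^+_i$ a closed ball with centre $z_i$. Let $U$ be the union of these balls, and let $\mU_k:\mH\to L_2(U;\wedge\C^3)$ be given by $\mU_kf=(\mC_kf)|_U$. For $|k|\le2$ we also define a finite list $\ell_kf$ of linear functionals of $f=\alpha+a+{*b}+{*\beta}$, and a data vector $m$. Functions on $\Gamma$ are identified with surface measures in convolutions.

(M) Let the loops $\gamma_j\subset\Omega^+$ generate the first homology of $\Omega^+$, and write $E^0=ikW^0-\nabla\phi^0$. Put
\[
 \ell_kf=\Big(\int_{\Gamma_i}n\cdot a,\ \oint_{\gamma_j}\Phi_k*(n\times b)\Big)_{i,j},\qquad
 m=\Big(0,\ \oint_{\gamma_j}\big(W^0-\Phi_k*(n\times H^0)\big)\Big)_{i,j}.
\]

(H) Let the loops $\gamma'_j\subset\Omega$ generate the first homology of $\Omega$, and let ${*b_k}$ be the bivector part of $\mC_kf$. Put
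\[
 \ell_kf=\Big(\Phi_k*(n\cdot a)(z_i),\ \oint_{\gamma_j'}b_k\Big)_{i,j}.
\]
Put $m=(-\int_\Gamma u^0\,\partial_{n}\Phi_k(\cdot-z_i),\,0)_{i,j}$ in the sound-soft case, and $m=0$ in the sound-hard case.

For $|k|>2$ we take $\ell_k=0$ and $m=0$. The stabilized equation is
\begin{equation}\label{eq:stab}
 \widetilde T_{k,\lambda}f:=T_{k,\lambda}f+\lambda(\mU_k^*\mU_k+\ell_k^*\ell_k)f=2P_\lambda(I+S)g+\lambda\ell_k^*m .
\end{equation}
Up to factors $n$, the kernel of $\mU_k^*\mU_k$ is $\int_U\Psi_k(x-z)^*\Psi_k(y-z)\,dz$, which is smooth outside $U$ and depends only on $U$ and $k$. Neither side of \eqref{eq:stab} involves division by $k$.

\begin{thm}\label{thm:stab}
Let $\Gamma$ be Lipschitz. There are constants $C$ and $q$, with $q=1$ if $\Gamma$ is $C^{1,1}$, such that
\[
 \re(\widetilde T_{k,\lambda}f,f)\ge\tfrac12\|f\|^2,\qquad f\in\mH,
\]
for all $\im k\ge0$, including $k=0$, and all $\lambda\ge\exp(C(1+|k|)^q)$. For $k\ne0$ the solution of \eqref{eq:stab} is the trace of the scattered field.
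\end{thm}

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] There are a smooth obstacle, real $k_j\to\infty$ and $c>0$ such that, for every $\theta$ and all large $j$, both $T_{k_j,\lambda}$ and $\widetilde T_{k_j,\lambda}$ violate \eqref{eq:coer} when $\lambda\le e^{ck_j}$.
\item[(ii)] For any function $\Xi:(0,\infty)\to(0,\infty)$ there are a Lipschitz obstacle and real $k_j\to\infty$ such that, for every $\theta$ and all large $j$, we have $\lambda_0(k_j)\ge\Xi(k_j)$.
\end{itemize}
\end{thm}

By C\'ea's lemma, when \eqref{eq:coer} holds the Galerkin solution $f_h$ of \eqref{eq:main} in any closed subspace $\mH_h$ exists and satisfies $\|f-f_h\|\le2\|T_{k,\lambda}\|\operatorname{dist}(f,\mH_h)$. The same is true for \eqref{eq:stab}, with a constant which is uniform for bounded $k$. By Theorem~\ref{thm:main}(i) and \cite[Thm.~1.1]{CS2}, Galerkin's method for \eqref{eq:main} converges along every asymptotically dense sequence of subspaces already for $\lambda=1$, at every $k\neq0$. Coercivity passes to subspaces, so one may also solve only for $f-g\in N^-\mH$. This leaves four scalar unknowns, of which three are non-zero in case (M).

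\section{The Cauchy integral and two quadratic forms}\label{sec:cauchy}

Let $d(x)=\operatorname{dist}(x,\Gamma)$ and $B_r=B(0,r)$. Fix $R\ge2$ so that $B=B_R$ contains $\Omega^+$, $\{d\le2\}$ and the support of $\theta$. Constants $C,c$ are independent of $f$ and $k$. For $f\in\mH$ we always write
\[
 F=\mC_kf,\qquad f^\pm=\tfrac12(f\pm C_kf),\qquad f_S=A^+f,\qquad f_N=A^-f,\qquad \mu=nf\,dy .
\]
Thus $F=-(\D+ik)\Phi_k*\mu$, and $(\D-ik)F=-\mu$ in $\R^3$.

We use the following standard consequences of the theorem of Coifman, McIntosh and Meyer \cite{CMM}, see \cite{McMi,Ax,R1}. The operator $C_k$ is bounded, and $f\mapsto f^\pm$ are complementary projections. The field $F$ has non-tangential maximal function in $L_2$ and traces $f^+$ from $\Omega^+$ and $-f^-$ from $\Omega$. Stokes' theorem and the Cauchy formula apply to such fields. Since $\mu\in H^{-3/4}(\R^3)$, the map $\mC_k:\mH\to L_2(B_r)$ is compact. The kernel bounds $|\Psi_k-\Psi_0|\le C|k|/|x|$ and $|\partial_k\Psi_k|\le C(1/|x|+|k|)$ give
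\begin{equation}\label{eq:norms}
 \|C_k\|\le C(1+|k|),\qquad\|C_k-C_{k'}\|\le C(1+|k|+|k'|)|k-k'|,
\end{equation}
and the same bounds for $\mC_k:\mH\to L_2(B_{4R})$.

Define the quadratic forms
\begin{align*}
 \mE_k(f)&=-\re(SC_kf,f)=(Sf^-,f^-)-(Sf^+,f^+),\\
 \mR_k(f)&=\re(QC_kf,f)=(Qf^+,f^+)-(Qf^-,f^-).
\end{align*}
Off $\Gamma$ we have $\sum\partial_j\langle e_jF,F\rangle=-2\im k|F|^2$, and $\frac x{|x|}F=F+O(|x|^{-2})$ at infinity. Hence $(Sf^+,f^+)\le0$ and
\begin{equation}\label{eq:flux}
 \mE_k(f)=2\im k\,\|F\|_{\R^3}^2+\lim_{r\to\infty}\|F\|^2_{|x|=r}\ge0 .
\end{equation}
For any two fields $G,G'$ there is the Rellich identity
\begin{equation}\label{eq:rellich}
 \sum_j\partial_j\langle e_j\inv G\theta,G'\rangle=-\langle\inv{\D G}\,\theta,G'\rangle+\langle\inv G\theta,\D G'\rangle+\sum_j\langle e_j\inv G\partial_j\theta,G'\rangle .
\end{equation}
Integrating it on both sides of $\Gamma$, with $G=G'=F$, gives
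\begin{equation}\label{eq:vol}
 \mR_k(f)=\int_B\Big(-2i(\re k)\langle\inv F\theta,F\rangle+\sum_j\langle e_j\inv F\partial_j\theta,F\rangle\Big)dx,\qquad|\mR_k(f)|\le C(1+|k|)\|F\|_B^2 .
\end{equation}
If $w$ is normal, then $n\inv w=-wn$. Since $n\theta+\theta n=2\theta\cdot n$, it follows that
\begin{equation}\label{eq:sign}
 \langle Qw,w\rangle=-(\theta\cdot n)|w|^2\le-|w|^2 .
\end{equation}

\begin{prop}\label{prop:id}
For all $f\in\mH$,
\begin{equation}\label{eq:id}
 \re(T_{k,\lambda}f,f)=\int_\Gamma(\theta\cdot n)|f_N|^2\,dy+\lambda\big(\|f_S\|^2+\mE_k(f)\big)-\mR_k(f).
\end{equation}
\end{prop}

\begin{proof}
Since $P_\lambda$ is self-adjoint, $\re(P_\lambda Af,f)=(P_\lambda f_S,f_S)-(P_\lambda f_N,f_N)$. As $S$ anticommutes with $Q$ and with $N$, we have $(Qf_S,f_S)=0=(Sf_N,f_N)$. Now use \eqref{eq:sign} and $\re(P_\lambda C_kf,f)=\mR_k(f)-\lambda\mE_k(f)$.
\end{proof}

Let $\mP_k(f)=\|f_S\|^2+\mE_k(f)$ when we consider $T_{k,\lambda}$. When we consider $\widetilde T_{k,\lambda}$, we add $\|F\|_U^2+|\ell_kf|^2$ to $\mP_k(f)$. Since $\|f_N\|^2\ge\frac78\|f\|^2-7\|f_S\|^2$, the estimate
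\begin{equation}\label{eq:crit}
 \mR_k(f)\le\tfrac38\|f\|^2+\Lambda\mP_k(f),\qquad f\in\mH,
\end{equation}
implies coercivity with constant $\frac12$ for all $\lambda\ge\Lambda+7$.

\section{Coercivity and the coupling parameter}\label{sec:coer}

\subsection{Bounded wave numbers}\label{sec:bdd}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Part (i) follows from \eqref{eq:id}, \eqref{eq:flux}, \eqref{eq:vol} and the compactness of $\mC_k$.

If (ii) fails, then so does \eqref{eq:crit}. We obtain $k_j\to k\neq0$ and $\|f_j\|=1$ with $\mR_{k_j}(f_j)>\frac38$ and $\mP_{k_j}(f_j)\to0$, and we may assume that $f_j\to f$ weakly. By \eqref{eq:norms}, \eqref{eq:vol} and compactness, $\mR_k(f)\ge\frac38$. Non-negative forms are weakly lower semicontinuous, so $f_S=0$ and $\mE_k(f)=0$. By \eqref{eq:flux}, and Rellich's lemma if $k$ is real, $F=0$ in $\Omega$. Thus $f^-=0$, and $f=f^+$ is normal. Then $\mR_k(f)=(Qf,f)\le0$ by \eqref{eq:sign}, a contradiction.
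\end{proof}

\subsection{Large wave numbers on Lipschitz surfaces}\label{sec:lip}

For large $|k|$ it suffices to prove \eqref{eq:crit} for real $k$, with $\frac14$ in place of $\frac38$. Indeed, suppose this holds at $\re k$ with a constant $\Lambda\ge1$, and let $\eta=c\Lambda^{-1}|k|^{-2}$ with $c$ small. If $\im k\le\eta$, then \eqref{eq:crit} at $k$ follows from \eqref{eq:norms}. If $\im k\ge\eta$, then $\mR_k\le C|k|\eta^{-1}\mE_k$ by \eqref{eq:flux} and \eqref{eq:vol}. So $\Lambda$ only grows by a factor $C|k|^3$.

In this subsection and the next, $k$ is real, $K=|k|\ge1$ and $\|f\|=1$. We begin with a form of the three ball inequality, in which it is important that the first term has no constant in front.

\begin{lem}\label{lem:three}
There is an absolute constant $C_1\ge1$ such that, if $\Delta w+k^2w=0$ in $B_\varrho$, $L\ge1+2K\varrho$ and $\frac14\le\tau<1$, then
\[
 \|w\|_{B_{\tau\varrho}}\le\tau^{L/2}\|w\|_{B_\varrho}+e^{C_1L}\|w\|_{B_{\varrho/4}}.
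\]
\end{lem}

\begin{proof}
Rescale to $\varrho=1$. By orthogonality of spherical harmonics it suffices to consider the radial factor $u(r)=j_l(Kr)$ of one mode. Let first $l>L$, so that $K\le l/2$. The function $p=ru'/u$ satisfies $p(0)=l$ and $rp'=l(l+1)-K^2r^2-p-p^2$. The right side is positive when $p=l/2$, so $p>l/2$ on $[0,1]$. Hence $|u(\tau r)|\le\tau^{l/2}|u(r)|$, which gives the first term.

If $l\le L$, then $y=ru$ satisfies $|y''|\le CL^2|y|$ on $[\frac18,1]$. Therefore $|y|+|y'|\le CL^2\|y\|_{[1/8,1/4]}$ at some point of $[\frac18,\frac14]$. Gronwall's inequality for $L|y|+|y'|$ gives the second term.
\end{proof}

\begin{lem}\label{lem:prop}
There is $q_0>0$, and for each $M\ge1$ a constant $C_M$, with the following property. Let $0<t\le1$ and $\delta=\exp(-C_MKt^{-q_0})$. If $\mE_k(f)\le\delta$, then $\|F\|_{\Omega\cap B\cap\{d\ge t\}}\le e^{-MK}$. If $\|F\|_U^2\le\delta$, then $\|F\|_{\Omega^+\cap\{d\ge t\}}\le e^{-MK}$.
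\end{lem}

\begin{proof}
For $r\ge R$, expand $F(r\omega)=\sum h_l(kr)Y_l(\omega)$ in outgoing spherical waves. Then $\mE_k(f)=K^{-2}\sum\|Y_l\|^2_{|\omega|=1}$. The finite sums for $h_l$ and $|h_l|^2$ in \cite[\S10.49]{NIST} give
\[
 (2l-1)!!\,|x|^{-l-1}\le|h_l(x)|\le e^{|x|}(2l-1)!!\,|x|^{-l-1},\qquad x\in\R\setminus\{0\}.
\]
Splitting the expansion at $l=L\ge K$, and using $\|F\|_{|x|=R}\le CK$, we get
\begin{equation}\label{eq:far}
 \|F\|_{|x|=r}\le e^{3RK}\big(CK2^{-L}+(L/K)^L\mE_k(f)^{1/2}\big),\qquad2R\le r\le3R.
\end{equation}

Let $G=F/(CK)$, so that $\|G\|_{B_{4R}}\le1$. Suppose that $B(z,\varrho)\subset B_{4R}\setminus\Gamma$, $\varrho\le1$, and $\|G\|_{B(z,\varrho/4)}\le e^{-\Theta}$, where $\Theta\ge C_2K$ and $C_2$ is large. Lemma~\ref{lem:three}, with $\tau=\frac12$ and $L=\Theta/(2C_1)$, gives $\|G\|_{B(z,\varrho/2)}\le e^{-\Theta/(8C_1)}$.

Since $\Gamma$ is Lipschitz, each $x\in B$ with $d(x)\ge t$ is reached from a fixed ball, in $U$ or in $\{2R<|x|<3R\}$, by a chain of at most $C+C\log(1/t)$ such steps. The last ball is centred at $x$ and has radius at least $ct$. Along the chain $\Theta$ is multiplied by at least $ct^{q_1}$, for some $q_1$. If we start from $\Theta=C_M'Kt^{-q_1-1}$ with $C'_M$ large, then every step is allowed, and we end with the bound $\exp(-cC_M'K/t)$. Summing over $Ct^{-3}$ balls gives the conclusion. The starting bound follows from the hypothesis with $q_0=q_1+2$. In $\Omega^+$ this is immediate, and in $\Omega$ we use \eqref{eq:far} with $L=C\Theta$.
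\end{proof}

\begin{lem}\label{lem:layer}
If $\kappa\ge K$ and $0<t\le1/K$, then
\[
 \|(\D+\kappa)^{-1}\mu\|^2_{\R^3}\le C\kappa^{-1}\qquad\text{and}\qquad\|F\|_{d<t}^2\le C\kappa^{-1}+Ct\kappa\|F\|^2_{d<2/K}.
\]
\end{lem}

\begin{proof}
By Plancherel's theorem, $\|(\D\pm\kappa)w\|_{\R^3}^2=\|\nabla w\|_{\R^3}^2+\kappa^2\|w\|_{\R^3}^2$. The one dimensional Sobolev inequality on lines transversal to $\Gamma$ therefore gives
\begin{equation}\label{eq:trace}
 \|w\|_\Gamma^2+t^{-1}\|w\|^2_{d<t}\le C\kappa^{-1}\|(\D\pm\kappa)w\|_{\R^3}^2 .
\end{equation}
The first claim follows by duality. With $\chi_K=\min(1,(2-Kd)_+)$ we have
\[
 \chi_KF=-(\D+\kappa)^{-1}\mu+(\D+\kappa)^{-1}\big((\kappa+ik)\chi_K+\nabla\chi_K\big)F .
\]
Apply the first claim to the first term and \eqref{eq:trace} to the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab} for large $|k|$, with $q=1+q_0$]
Take $\kappa=MK$ and $t=c/\kappa$ in Lemma~\ref{lem:layer}, with $c$ so small that $Ct\kappa\le\frac12$. Let $\delta$ be as in Lemma~\ref{lem:prop}. If $\mP_k(f)\le\delta$, then
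\[
 \|F\|_B^2\le C(MK)^{-1}+\tfrac12\|F\|_B^2+2e^{-2MK}.
\]
By \eqref{eq:vol} we get $\mR_k(f)\le C/M\le\frac14$, if $M$ is fixed large enough. If $\mP_k(f)>\delta$, then $\mR_k(f)\le CK\le CK\delta^{-1}\mP_k(f)$. This proves \eqref{eq:crit}, with $\frac14$ and $\Lambda=\exp(CK^{1+q_0})$.
\end{proof}

\subsection{Large wave numbers on $C^{1,1}$ surfaces}\label{sec:smooth}

We now have to control the interior field without the term $\|F\|_U^2$. We need a Bernstein inequality on curved surfaces, in which $\nabla_T$ denotes the tangential gradient.

\begin{lem}\label{lem:bern}
Let $\Sigma$ be a compact $C^{1,1}$ surface, and let $G\in L_2(\R^3)$ have Fourier transform supported in $|\xi|\le3K$. Then
\[
 \|G\|_\Sigma\le CK^{1/2}\|G\|_{\R^3},\qquad\|\nabla_TG\|_\Sigma\le CK\|G\|_\Sigma+CK^{1/2}\|G\|_{\R^3}.
\]
\end{lem}

\begin{proof}
Consider Peetre's maximal function
\[
 G^*(x)=\sup_y\,(1+K|x-y|)^{-6}\big(|G(y)|+K^{-1}|\nabla G(y)|\big).
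\]
As $G$ is reproduced by convolution with a Schwartz function at scale $1/K$, we have $G^*(x)^2\le C\int K^3(1+K|x-z|)^{-12}|G(z)|^2dz$. Hence $\|G^*\|_\Sigma\le CK^{1/2}\|G\|_{\R^3}$.

The restriction of $G$ to the tangent plane at $x\in\Sigma$ is also band limited, so
\[
 |\nabla_TG(x)|\le C\int_{T_x\Sigma}K^3(1+K|\eta|)^{-12}|G(x+\eta)|\,d\eta .
\]
Fix a small $r_0$. The part $|\eta|>r_0$ is at most $CG^*(x)$. For $|\eta|\le r_0$, replace $x+\eta$ by the point of $\Sigma$ above it. This changes $G$ by at most $C|\eta|^2K(1+K|\eta|)^6G^*(x)$, which again contributes $CG^*(x)$. What remains is at most $C\int_\Sigma K^3(1+K|x-y|)^{-12}|G(y)|\,dy$, and Schur's test completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By (ii) we may assume that $K$ is large. Put
\[
 X=K\|F\|^2_{\Omega\cap B},\qquad X'=K\|F\|^2_{d<2/K}.
\]

\emph{Step 1. For large $M$ there is $C_M$ such that $\mE_k(f)\le e^{-C_MK}$ implies $X\le CM^{-1/2}(1+X')$.}

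Fix a small $\varrho>0$ and let $z(x)=x+\varrho n(x)$. For $x,x_0\in\Gamma$ we have $|n(x)-n(x_0)|\le C|x-x_0|$ and $|(x-x_0)\cdot n(x)|\le C|x-x_0|^2$. Expanding the square, we find for $y=x_0+d\,n(x_0)$ with $0\le d\le\varrho/2$ that
\[
 \tfrac12|x-x_0|^2\le|y-z(x)|^2-(\varrho-d)^2\le2|x-x_0|^2 .
\]
Thus $B(z(x),\varrho)\subset\Omega$, and for $0\le s\le d$ the set of $x$ with $y\in B(z(x),\varrho-s)$ has measure comparable to $d-s$. Apply Lemma~\ref{lem:three} in $B(z(x),\varrho)$ with $L=MK$ and $\tau=1-s/\varrho$, square, and integrate in $x$. With all integrals taken within $\Omega\cap B$, this gives
\[
 \int_{2s<d<\varrho/2}d|F|^2\le Ce^{-Ls/\varrho}\int_{d<\varrho/2}d|F|^2+Ce^{2C_1L}\int_{d\ge\varrho/2}|F|^2 .
\]
Choose $s=C_3/L$ so that $Ce^{-Ls/\varrho}\le\frac12$. Absorbing part of the first term and dividing by $2s$, we obtain
\[
 \|F\|^2_{\Omega\cap B}\le2\|F\|^2_{d<2s}+CLe^{2C_1L}\|F\|^2_{\Omega\cap B\cap\{d\ge\varrho/2\}}.
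\]
By Lemma~\ref{lem:prop} with $t=\varrho/2$, the last term is at most $1/L$ if $C_M$ is large. Lemma~\ref{lem:layer}, with $t=2s$ and $\kappa=M^{1/2}K$, now gives the claim.

\emph{Step 2. We have $X'\le C(1+X)$.}

Let $\chi\in C_0^\infty(B_{2R})$ equal $1$ on $B$. We use the free resolvent estimate $\|(\D+ik)\Phi_k*h\|_{B_{2R}}\le C\|h\|_{B_{2R}}$ for $h$ supported in $B_{2R}$, see \cite[Thm.~3.1]{DZ}. With $F_1=-(\D+K)^{-1}\mu$, Lemma~\ref{lem:layer} shows that $(\D-ik)(\chi F_1)=-\mu+h$, where $\|h\|_{\R^3}\le CK^{1/2}$. Hence $F=\chi F_1-(\D+ik)\Phi_k*h$, and $\|F\|_{B_{2R}}\le CK^{1/2}$. It follows that $\mu'=(\D-ik)(\chi F)=-\mu+(\nabla\chi)F$ satisfies $\|(\D+K)^{-1}\mu'\|_{\R^3}\le CK^{-1/2}$.

Let $G$ be obtained from $\chi F$ by a smooth Fourier cutoff, equal to $1$ for $|\xi|\le2K$ and to $0$ for $|\xi|\ge3K$. By Plancherel's theorem,
\begin{equation}\label{eq:lowhigh}
 \|\chi F-G\|_{\R^3}\le CK^{-1/2},\qquad\|G\|_{\R^3}+\|(\D-ik)G\|_{\R^3}\le CK^{1/2}.
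\end{equation}
For $|t|\le2/K$ put $y(t)=\|G(\cdot+tn)\|_\Gamma$. The parallel surfaces are uniformly $C^{1,1}$, and on them $|\partial_nG|\le C|\nabla_TG|+K|G|+|(\D-ik)G|$. Applying Lemma~\ref{lem:bern} to $G$ and to $(\D-ik)G$, we get $|y'|\le CK(1+y)$. So $y(t)\le C(1+y(t'))$ whenever $|t|,|t'|\le2/K$. Square, average over $|t|<2/K$ and $0<t'<2/K$, and use \eqref{eq:lowhigh} to return from $G$ to $F$.

\emph{Step 3. We have $\mR_k(f)\le C\|f_S\|^2+C(XX')^{1/2}+CX$.}

Let $\nu$ be the gradient of the signed distance to $\Gamma$, which is a Lipschitz extension of $n$. For $x\in\Omega^+$ near $\Gamma$ let $x^*=x+2d(x)\nu(x)$, and define the reflected field
\[
 \widetilde F(x)=-\chi_K(x)\,\nu(x)\inv{F(x^*)}\nu(x),
\]
with $\chi_K$ as in the proof of Lemma~\ref{lem:layer}. Its trace is $Nf^-$. The derivative of $x\mapsto x^*$ is the reflection $v\mapsto-\nu v\nu$, up to $O(d)$, and $w\mapsto\nu\inv w\nu$ is the automorphism extending this reflection. Therefore $|\D\widetilde F(x)|\le C(K|F|+d|\nabla F|)(x^*)$. Interior estimates for the Helmholtz equation on Whitney balls give
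\[
 \|\widetilde F\|_{\Omega^+}^2+K^{-2}\|\D\widetilde F\|_{\Omega^+}^2\le CX/K .
\]
Integrating \eqref{eq:rellich} over $\Omega^+$ and over $\Omega$, we conclude that
\[
 |(Qf^+,Nf^-)|\le C(XX')^{1/2},\qquad|(QNf^-,Nf^-)|+|(Qf^-,f^-)|\le CX .
\]
Now $w=f^++Nf^-$ has tangential part $N^+w=N^+f=N^+f_S$. By \eqref{eq:sign},
\[
 (Qw,w)\le-\|N^-w\|^2+C\|N^-w\|\|f_S\|+C\|f_S\|^2\le C\|f_S\|^2 .
\]
The claim follows, since $(Qf^+,f^+)=(Qw,w)-2\re(Qf^+,Nf^-)-(QNf^-,Nf^-)$.

To finish, suppose that $\mE_k(f)\le e^{-C_MK}$ with $M$ large. Steps 1 and 2 give $X\le CM^{-1/2}$ and $X'\le C$. By Step 3, $\mR_k(f)\le C\|f_S\|^2+\frac14$ once $M$ is fixed large enough. Otherwise $\mR_k(f)\le CKe^{C_MK}\mE_k(f)$. This proves \eqref{eq:crit}, with $\frac14$ and $\Lambda=e^{CK}$.
\end{proof}

Since $\re\widetilde T_{k,\lambda}\ge\re T_{k,\lambda}$, this also proves Theorem~\ref{thm:stab} with $q=1$ for $C^{1,1}$ surfaces and large $|k|$.

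\subsection{Lower bounds}

The first example uses trapped modes, as in \cite{BCGLL}. We use the identity
\begin{equation}\label{eq:split}
 (A-C_k)f=2(A^+f^--A^-f^+),
\end{equation}
and note that $(A-C_k)f=-2f^+$ when $f$ is normal.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $\Omega^+$ be a smooth bowl, disjoint from $B_1$, whose boundary contains $\Sigma=\{|x|=1,\ x_3\le0.99\}$. Let $k$ be the first positive zero of $j_l$. Then $k\sim l$, and $|j_l'(k)|$ is comparable to $l^{-7/6}$, see \cite[\S10.21]{NIST}. Put
\[
 u=j_l(k|x|)\big((x_1+ix_2)/|x|\big)^l,\qquad G=iku+\nabla u .
\]
Let $\chi$ be smooth, equal to $1$ outside $B(e_3,\frac13)$ and to $0$ near the cap $\{|x|=1\}\setminus\Sigma$. The density $f=1_\Sigma\chi G$ is normal, and $\|f\|\ge c/l$. We have
\[
 (\D-ik)(1_{B_1}\chi G)=\mu+h,\qquad h=1_{B_1}(\nabla\chi)G=O(l3^{-l}).
\]
Hence $F=(\D+ik)\Phi_k*h=O(l^23^{-l})$ in $\Omega^+$. So $\|(A-C_k)f\|+\|F\|_U\le Cl^33^{-l}\|f\|$, and both quadratic forms are at most $C(1+\lambda)l^33^{-l}\|f\|^2$.
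\end{proof}

The second example uses fine teeth, a geometry which also appears in \cite{CS1}. On steep teeth, normal densities of small norm can imitate the trace of an arbitrary interior field.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $\Omega^+_0$ be a cube whose top face lies in $x_3=0$ and is centred at $0$. Fix a large slope $s$, and let $s'=(1+s^2)^{1/2}$. We construct polyhedra $\Omega_{(j)}^+$, starting from the cube, radii $r_j\to0$, wave numbers $k_j\ge j$, and normal densities $f_j$ vanishing in $B_{r_j}$. In $B_{r_j}$ the polyhedron $\Omega^+_{(j)}$ is a half ball, and all later changes are made inside $B_{r_j}$. At stage $j$, limits are uniform over all $\theta$ supported in $B_j$ with $|\theta|+|\nabla\theta|\le j$.

Choose a closed square $\Pi\subset B_{r_{j-1}}\cap\{x_3=0\}$ with $0\notin\Pi$, and a real smooth $\psi$ supported in its interior with $\int\psi^2=1$. By Weyl's law there are arbitrarily large $k$ such that $k^2$ is at distance at least $k^{-2}$ from the Dirichlet spectrum of $\Omega^+_{(j-1)}$. Let $u$ solve the Helmholtz equation in $\Omega^+_{(j-1)}$ with boundary values $k^{-1}\psi e^{2ikx_1}$. It has a boundary layer expansion
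\[
 u\sim k^{-1}e^{2ikx_1+\sqrt3kx_3}\sum_{l\ge0}k^{-l}p_l(x_1,x_2,kx_3),\qquad p_0=\psi .
\]
Here $p_l(x_1,x_2,t)$ is the polynomial in $t$, vanishing at $t=0$ for $l\ge1$, which solves $(\partial_t^2+2\sqrt3\partial_t)p_l=-4i\partial_1p_{l-1}-(\partial_1^2+\partial_2^2)p_{l-2}$. Truncate at a high order and cut off in $x_3$. The remainder $u_1$ has zero boundary values, and $\Delta u_1\to0$ in $L_2$ by the choice of $k$. By $L_2$ regularity for the Dirichlet problem \cite{V}, the field $G=iku+\nabla u$ has an $L_2$ maximal function, and its trace is
\[
 w=\alpha+a=(i+2ie_1+\sqrt3e_3)\psi e^{2ikx_1}+o(1)\quad\text{in }L_2,\qquad k\to\infty .
\]
Moreover $w$ is normal outside $\Pi$. On $\Pi$ we have $\langle Qw,w\rangle=\theta_3(|\alpha|^2+|a|^2)-2\re(a_3\,\theta\cdot\bar a)$. Since $\mC_kw$ equals $G$ inside and $0$ outside, we get
\[
 \mE_k(w)=0,\qquad\mR_k(w)=(Qw,w)=2\int\theta_3\psi^2+o(1).
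\]
Fix $k=k_j$ large.

Tile $\Pi$ by squares of side $\epsilon$, and erect on each a pyramid with slope $s$. On the faces, $n=(e_3\pm se_i)/s'$ with $i=1,2$, and $dy=s'dx_1dx_2$. Let $f^\epsilon=w$ outside $\Pi$. On the pyramids, with $\alpha$ and $a$ evaluated at $(x_1,x_2,0)$, let
\[
 nf^\epsilon=\frac{a_3}{s'}+\frac{s'\alpha}{s^2}(e_3-n_3n)+\frac{2s'}{s^2}\big(n\cdot(e_3\times a)\big){*n}.
\]
This is tangential, so $f^\epsilon$ is normal, and $|f^\epsilon|\le C|w|/s$ on the pyramids with an absolute constant. The average of $s'nf^\epsilon$ over the four normals is $a_3+\alpha e_3+{*(e_3\times a)}=e_3w$. So as $\epsilon\to0$, the measures $nf^\epsilon dy$ converge weakly to $nw\,dy$, and they are bounded in $H^{-3/4}$. Their Cauchy integrals therefore converge locally in $L_2$, and their far fields converge uniformly. By \eqref{eq:flux} and \eqref{eq:vol}, $\mE_k(f^\epsilon)\to0$ and $\mR_k(f^\epsilon)\to\mR_k(w)$. Also $s'n$ averages to $e_3$, so if $\theta\cdot n\ge0$, the pyramids contribute at most $Cs^{-2}\int_\Pi\theta_3|w|^2+o(1)$ to $\int(\theta\cdot n)|f^\epsilon|^2$.

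Fix $\epsilon$ small, which defines $\Omega^+_{(j)}$. Obtain $f_j$ by setting $f^\epsilon$ to zero in a sufficiently small ball $B_{r_j}$. By \eqref{eq:id} we can arrange that
\[
 \re(T_{k_j,\lambda}f_j,f_j)\le(Cs^{-2}-2)\int\theta_3\psi^2+\frac1j+\frac\lambda{j\,\Xi(k_j)} .
\]
Later stages do not change the left side. The top face of the limiting obstacle is a graph with Lipschitz constant $s$. It has horizontal pieces accumulating at $0$, so any transversal field has $\theta_3\ge\frac12$ near $0$. If $Cs^{-2}\le1$, the right side is therefore negative for $\lambda\le\Xi(k_j)$ and all large $j$.
\end{proof}

\section{Maxwell and Helmholtz constraints at low frequency}\label{sec:low}

We first check that for $k\ne0$ the trace $f$ of the scattered field solves \eqref{eq:stab}. We know that $\mU_kf=0$, so it suffices to show that $\ell_kf=m$.

(M) The flux of $E=\curl H/(-ik)$ through $\Gamma_i$ vanishes. With $f^0=F^0|_\Gamma$, the boundary conditions give $n(f+f^0)=\rho-n\times(H+H^0)$ for a scalar $\rho$. In $\Omega^+$ we have $\mC_k(f+f^0)=F^0$, and the vector part of this identity is
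\[
 E^0=-\nabla\Phi_k*\rho+ik\,\Phi_k*\big(n\times(H+H^0)\big).
\]
Integration along $\gamma_j$ gives the remaining entries of $m$.

(H) The circulations vanish, since $b_k$ is either zero or a gradient in $\Omega$. In the sound-hard case $a=0$. In the sound-soft case, Green's formula gives $\int_\Gamma\Phi_k(\cdot-z_i)\partial_nu=\int_\Gamma u\,\partial_n\Phi_k(\cdot-z_i)$, and $u=-u^0$ on $\Gamma$.

\begin{lem}\label{lem:static}
In both cases (M) and (H), if $f$ is normal, $\mC_0f=0$ in $\Omega^+$ and $\ell_0f=0$, then $f=0$.
\end{lem}

\begin{proof}
Write $nf=\rho+J+{*(\beta n)}$, where $\rho=n\cdot a$ and $J=-n\times b$. We use two facts from $L_2$ potential theory on Lipschitz domains with connected exterior \cite{Da,V,DM}. A double layer potential with $L_2$ density which vanishes in $\Omega^+$ has zero density. A harmonic function in $\Omega$ which vanishes at infinity, and has an $L_2$ maximal function and zero trace, is zero.

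The $3$-vector part of $F=\mC_0f$ is, up to sign, the double layer potential of $\beta$. So $\beta=0$. With $\varphi=\Phi_0*\rho$ and $W=\Phi_0*J$ we then have
\[
 -F=\dv W+\nabla\varphi+{*\curl W}.
\]
All three terms vanish in $\Omega^+$. The exterior trace of $-F$ is $f$, which has no scalar part, so $\dv W=0$ in $\Omega$ as well. Hence $\dv(J\,dy)=0$ in $\R^3$.

Since $\varphi$ is constant on each $\Omega_i^+$,
\[
 \|\nabla\varphi\|_{\R^3}^2=-\int_\Gamma\rho\bar\varphi=-\sum_i\overline{\varphi(z_i)}\int_{\Gamma_i}\rho ,
\]
and this vanishes in both cases. In case (M), $W$ is curl free without periods in $\Omega^+$. So $W=\nabla\phi$ there, where $\phi$ extends to a function in $H^2(\R^3)$, and
\[
 \|\nabla W\|^2_{\R^3}=-\int_\Gamma J\cdot\nabla\bar\phi=0 .
\]
In case (H), $\curl W$ is curl free without periods in $\Omega$. So $\curl W=\nabla\phi$ there, where $\phi=O(1/|x|)$ extends to a locally $H^1$ function, and $\|\curl W\|^2_\Omega=\int_{\R^3}\curl W\cdot\nabla\bar\phi=0$. In both cases $F=0$, and so $f=0$.
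\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:stab}]
In view of Section~\ref{sec:coer}, it remains to prove \eqref{eq:crit}, with the larger form $\mP_k$, uniformly for $k$ near $0$. If this fails, the argument of Section~\ref{sec:bdd}, together with the continuity of $\ell_k$ in $k$, yields $f$ with $\mR_0(f)\ge\frac38$ and $\mP_0(f)=0$. Then $f$ is normal, $\ell_0f=0$, and $\mC_0f$ vanishes in $U$. By analyticity it vanishes in $\Omega^+$. Lemma~\ref{lem:static} gives $f=0$, a contradiction.
\end{proof}

\section{Relation to classical integral equations}\label{sec:class}

We first show that a multiplier cannot be dispensed with.

\begin{prop}\label{prop:fail}
There is a star-shaped Lipschitz polyhedron on which, for every $\im k\ge0$, the operator $I-AC_k$ is not the sum of a coercive and a compact operator. For $k\ne0$, Galerkin's method for \eqref{eq:intro} therefore fails to converge along some asymptotically dense sequence of subspaces.
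\end{prop}

\begin{proof}
The adjoint $A^*=N+S-SN$ fixes scalar functions. So the compression of $I-AC_k$ to scalar functions is $I$ minus the operator with kernel $2\nabla\Phi_k(y-x)\cdot n(y)$. Up to a compact term, this is the classical double layer operator of the second kind for the Laplace equation. By \cite[Thm.~1.3]{CS1}, it is not coercive plus compact on suitable open-book polyhedra, even when coercivity is only required in absolute value. The last statement follows from \cite[Thm.~1.1]{CS2}.
\end{proof}

Next, let $V_k$ and $K'_k$ be the single layer and adjoint double layer operators with fundamental solution $-\Phi_k$. If $f=\rho n$ with $\rho$ scalar, then $F=-(\nabla+ik)\Phi_k*\rho$ and $P_\lambda f=(\lambda-\theta)\rho$. Hence $(T_{k,\lambda}f,f)=-2(f^+,P_\lambda f)$ is twice the quadratic form of
\begin{equation}\label{eq:cfie}
 (\theta\cdot n)(\tfrac12I+K_k')+\theta\cdot\nabla_TV_k-i\eta V_k,\qquad\eta=k\lambda .
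\end{equation}
This is the type of operator studied in \cite{SCGS,CS2}. When $\theta=n$ on $\Gamma$, it is the classical combined field operator. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{cor}
Let $k>0$. On every Lipschitz obstacle with connected exterior, the operator \eqref{eq:cfie} has real part at least $\frac14$ for all large $\eta$. On every such $C^{1,1}$ obstacle, $\frac12I+K_k'-i\eta V_k$ has real part at least $\frac14$ when $k\ge1$ and $\eta\ge e^{Ck}$.
\end{cor}

For the customary choice $\eta=k$, coercivity uniformly in $k$ can fail even for non-trapping obstacles \cite{CSGS}. Finally, we obtain a quantitative form of the invertibility theorem in \cite{R1}.

\begin{cor}
On every Lipschitz surface, $\|(I-AC_k)^{-1}\|\le\exp(C|k|^q)$ for $\im k\ge0$ and $|k|>2$, with $q$ as in Theorem~\ref{thm:stab}.
\end{cor}

\begin{proof}
Let $\phi=(A-C_k)f$. By \eqref{eq:split}, $S^-f^+=S^-A^-f^+=-\frac12S^-A^-\phi$. Since $(Sf^+,f^+)\le0$, we have $\|f^+\|^2\le2\|S^-f^+\|^2\le C\|\phi\|^2$. By the Cauchy formula $\mU_kf=\mU_kf^+$. Theorem~\ref{thm:stab}, with $\lambda=\exp(C(1+|k|)^q)$, then gives
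\[
 \tfrac12\|f\|^2\le C\lambda\|\phi\|\|f\|+C\lambda|k|^2\|\phi\|^2,
\]
and the bound follows.
\end{proof}

\end{document}
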